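# Infinitely many leaf-wise intersections from one: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Frauenfelder used Rabinowitz Floer homology to prove that a generic Hamiltonian diffeomorphism has infinitely many leaf-wise intersections on a non-degenerate fibrewise star-shaped hypersurface in $T^*B$. They assume that $\dim B\ge 2$ and that the free loop space of $B$ has infinite-dimensional homology. We give a short, self-contained proof, which does not need the homological assumption. A finite-dimensional linking argument produces one leaf-wise intersection, and Poincaré recurrence turns one into infinitely many.

## 1. Introduction

Let $B$ be a closed manifold of dimension $n\ge1$, and let $M=T^*B$. We write $\lambda=p\,dq$ and $\omega=-d\lambda$, and define Hamiltonian vector fields by $\omega(X_G,\cdot)=dG$.

A closed hypersurface $\Sigma$ in the complement of the zero section is *fibrewise star-shaped* if it meets every ray $\{(q,rp):r>0\}$, $p\neq0$, exactly once and transversally. Let $R$ be the Reeb vector field of $\lambda|_\Sigma$ and $\phi^t$ its flow. Following Moser [Mo], a point $x\in\Sigma$ is a *leaf-wise intersection* of $\psi\in\mathrm{Ham}_c(M)$ if
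$$\psi(x)=\phi^t(x)\quad\text{for some }t\in\mathbb R .$$
As in [AF12], $\Sigma$ is *non-degenerate* if its closed Reeb orbits form a discrete set.

### Known results

**Theorem (Albers–Frauenfelder [AF12]).** *Suppose that $\dim B\ge2$, that the free loop space of $B$ has infinite-dimensional homology, and that $\Sigma$ is non-degenerate. Then a generic $\psi\in\mathrm{Ham}_c(T^*B)$ has infinitely many leaf-wise intersections.*

Their proof rests on three ingredients:

- the construction and invariance of Rabinowitz Floer homology [CF, AF10a];
- its computation for cotangent bundles [CFO, AS];
- a Sard–Smale argument that excludes leaf-wise intersections on closed orbits.

Under the same homological assumption, Albers and Frauenfelder later obtained arbitrarily large time shifts $t$ for every $\psi$ [AF10b]; see also Kang [K]. Merry [Me] treated twisted cotangent bundles, and Macarini, Merry and Paternain [MMP] proved growth estimates. All of these works use Rabinowitz Floer homology. Allais [Al] used classical Morse theory for the related problem of translated points on Riemannian unit tangent bundles, for contactomorphisms that lift diffeomorphisms of the base. I know of no earlier proof of the theorem above that avoids Floer theory.

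### What is new

**Theorem 1.** *Let $\Sigma\subset T^*B$ be fibrewise star-shaped, and suppose that the non-periodic points of $\phi^t$ are dense in $\Sigma$. Then there are $C^1$-open, $C^\infty$-dense sets $U_1,U_2,\ldots\subset\mathrm{Ham}_c(T^*B)$ such that every $\psi\in\bigcap_TU_T$ has infinitely many leaf-wise intersections. This intersection is itself $C^\infty$-dense.*

Genericity also holds in the space of Hamiltonians used in [AF12]. We check this at the end of Section 3.

Theorem 1 contains the Albers–Frauenfelder theorem. Indeed, a non-degenerate $\Sigma$ has at most countably many closed orbits. If $n\ge2$ then $\dim\Sigma\ge3$, so their union has measure zero.

Theorem 1 makes no assumption on the loop space, so it includes the case left open in [AF12, Remark 1.1], where $\pi_1(B)$ is infinite with finitely many conjugacy classes. It also covers degenerate hypersurfaces, such as the unit cotangent bundle of a flat torus of dimension at least two.

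The proof has two steps. Section 2 proves the following statement.

**Proposition 2.** *For every fibrewise star-shaped $\Sigma\subset T^*B$, every $\psi\in\mathrm{Ham}_c(T^*B)$ has a leaf-wise intersection.*

This is a known consequence of the non-vanishing of Rabinowitz Floer homology [AF10a, CFO, AS]; what is new is its elementary proof. Section 3 shows that one leaf-wise intersection generically forces infinitely many. Thus critical points never have to be counted, and no homology group is constructed or computed. We do not reprove the quantitative results of [AF10b, MMP].

### Tools and credit

Besides calculus, Darboux charts, the Arzelà–Ascoli theorem and Baire's theorem, we use three textbook facts.

**(a) Intersection numbers mod 2** [GP, Ch. 2, §4]. Consider two boundaryless submanifolds of complementary dimensions, the first compact and the second closed as a subset. If they meet transversally in exactly one point, then no homotopy of the first makes it disjoint from the second.

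**(b) Poincaré recurrence.** If a flow $\phi^t$ on a closed manifold preserves a volume form, then almost every point $x$ is *recurrent*: $\phi^{s_i}(x)\to x$ for some sequence $s_i\to+\infty$.

**(c) Linear algebra.** In a symplectic vector space, the Lagrangian subspaces transverse to a given Lagrangian subspace are dense among all Lagrangian subspaces.

Several ideas are borrowed. The constrained action functional is due to Rabinowitz [R], and its use for leaf-wise intersections to Albers and Frauenfelder [AF10a]. Lemma 3 is a discrete form of the usual bound on its Lagrange multiplier. Discretizing the action goes back to Chaperon [Ch] and Laudenbach–Sikorav [LS], and linking arguments for it to Benci–Rabinowitz [BR] and Hofer–Viterbo [HV]. Section 3 follows the pattern of Pugh's general density theorem [P], but needs no closing lemma, because we perturb $\psi$ and leave the flow fixed.

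## 2. One leaf-wise intersection

Let $\psi$ be the time-one map of a compactly supported Hamiltonian $H_t$, $t\in[0,1]$. We look for a loop that follows $X_{H_t}$ during $[0,1]$ and returns along a Reeb orbit during $[1,2]$. It will be a limit of polygons with $2N$ vertices.

### 2.1. Set-up

Embed $B$ in $\mathbb R^m$ and use the induced metric to identify $M$ with $TB\subset\mathbb R^m\times\mathbb R^m$. Then $\omega$ is the restriction of
$$\omega_0\big((u,w),(u',w')\big)=\langle u,w'\rangle-\langle w,u'\rangle .$$
Let $\Pi_q:\mathbb R^m\to T_qB$ be the orthogonal projection. For $q,q'\in B$, the normal part of $q'-q$ at $q$ is $O(|q'-q|^2)$. So we can fix $\varepsilon>0$ such that
$$|q'-q|\le2\,|\Pi_q(q'-q)|\qquad\text{whenever }|q'-q|<\varepsilon. \tag{1}$$

For $u\in T_qB$, the vectors $(0,u)$ and $(u,d\Pi_q(u)p)$ are tangent to $M$ at $(q,p)$. The second is the velocity of $(q(s),\Pi_{q(s)}p)$ when $q(0)=q$ and $\dot q(0)=u$. For a function $G$ on $M$, define $\partial_pG,\partial_qG\in T_qB$ by
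$$\langle\partial_pG,u\rangle=dG(0,u),\qquad\langle\partial_qG,u\rangle=dG\big(u,d\Pi_q(u)p\big).$$

Write $\Sigma=h^{-1}(1)$, where $h$ is positively homogeneous of degree one in $p$, and is smooth and positive off the zero section. Choose a smooth convex function $\kappa:[0,\infty)\to[0,\infty)$ that vanishes near $0$ and equals $2s-1$ for $s\ge3/4$. Then $F=\kappa\circ h$ is smooth and proper, $F^{-1}(1)=\Sigma$, and
$$\langle p,\partial_pF\rangle\ge F\ge0,\qquad|\partial_pF|\le C,\qquad|\partial_qF|\le C|p|. \tag{2}$$
The first inequality follows from $s\kappa'(s)\ge\kappa(s)$. The last two hold because $\kappa'$ is bounded and $\partial_ph$, $\partial_qh$ are homogeneous of degrees $0$ and $1$.

Throughout, $C$ denotes a constant that may change from line to line but is **independent of $N$**. We also put $c=1+\max|H|$.

### 2.2. The discrete action

Indices $j$ run over $\mathbb Z/2N$. Put
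$$(K_j,\rho_j)=\begin{cases}(H_{j/N},\,1/N),&0\le j<N,\\ (0,\,1),&N\le j<2N.\end{cases}$$
Consider the manifold of polygons with short sides,
$$\Lambda=\{\mathbf q\in B^{2N}:|q_{j+1}-q_j|<\varepsilon\text{ for all }j\}.$$
Let $E\to\Lambda$ be the vector bundle with fibre $\bigoplus_jT_{q_j}B$. It is an open subset of $M^{2N}$. We write its points as $z=(\mathbf q,\mathbf p)$, with $z_j=(q_j,p_j)$. Define
$$A(z)=\sum_j\langle p_j,q_{j+1}-q_j\rangle-\frac1N\sum_jK_j(z_j),\qquad\Phi(z)=\frac1N\sum_j\rho_jF(z_j),$$
and let $S=\{z\in E:\Phi(z)=1\}$.

Since all $\rho_j$ are positive, $\Phi$ goes from $0$ to $\infty$ along each ray in a fibre of $E$. (This is the only purpose of the small weights $1/N$.) By (2), its radial derivative is positive wherever $\Phi>0$. So every ray meets $S$ exactly once and transversally, and $S\to\Lambda$ is a smooth sphere bundle.

Define a section $v$ of $E$ by $v_j(\mathbf q)=\Pi_{q_j}(q_{j+1}-q_j)$. By (1), it vanishes exactly on the submanifold $\Delta\cong B$ of constant polygons. The first sum in $A$ equals $\langle\mathbf p,v(\mathbf q)\rangle$, so
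$$|A(z)-\langle\mathbf p,v(\mathbf q)\rangle|\le c-1. \tag{3}$$

Let $Z$ be the set of $z\in S$ such that $|A(z)|\le c$ and $z$ is a critical point of the restriction of $A$ to the fibre of $S$ through $z$. Each $z\in Z$ has a unique Lagrange multiplier $\eta\in\mathbb R$, for which
$$v_j(\mathbf q)=\frac1N\,\partial_pG_j(z_j)\quad\text{for all }j,\qquad\text{where }G_j=K_j+\eta\rho_jF. \tag{4}$$

**Lemma 3.** *On $Z$ we have $|\eta|\le C$ and $|q_{j+1}-q_j|\le C/N$. For large $N$, the set $Z$ is compact.*

*Proof.* Substituting (4) into $A$ gives
$$A(z)=\frac1N\sum_j\big(\langle p_j,\partial_pK_j(z_j)\rangle-K_j(z_j)\big)+\eta\cdot\frac1N\sum_j\rho_j\langle p_j,\partial_pF(z_j)\rangle .$$
The first term is bounded independently of $N$, since $H$ has compact support. By (2), the coefficient of $\eta$ is at least $\Phi(z)=1$. Hence $|\eta|\le C$.

Now (1), (2) and (4) give $|q_{j+1}-q_j|\le C/N$. For large $N$, the closed set $Z\subset S$ therefore lies over the compact set of polygons with all sides at most $\varepsilon/2$. ∎

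### 2.3. Linking

**Lemma 4.** *For large $N$, the function $A|_S$ has a critical point with $|A|\le c$.*

*Proof.* We construct submanifolds $S_-$ and $S_+$ of $S$ to which (a) applies, with $A\le c$ on $S_-$ and $A\ge-c$ on $S_+$.

Let $S_-=S|_\Delta$. It is compact, and $A\le c$ on it by (3).

Fix $b\in B$ and let $\Omega=\{\mathbf q\in\Lambda:q_0=b\}$. On $\Omega$, the section $v$ vanishes only at the constant polygon $\mathbf b$. We remove this zero as follows. Since the fibres of $S$ are compact, $\mathbf b$ has a neighbourhood $W$ in $\Omega$ such that $E|_W$ is trivial and $|\langle\mathbf p,v(\mathbf q)\rangle|\le1$ on $S|_W$. Choose a smooth $\chi\ge0$ with compact support in $W$ and $\chi(\mathbf b)>0$. Because
$$\dim\Omega=(2N-1)n<2Nn=\operatorname{rank}E,$$
the smooth map $v/\chi:\{\chi>0\}\to\mathbb R^{2Nn}$ omits some value $e$. Then $v-\chi e$ is a nowhere vanishing section of $E|_\Omega$.

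Rescale this section by a positive function to get a section of $S|_\Omega$, and let $S_+$ be its image. This is a submanifold of $S$, closed as a subset. On $S_+$ we have $\langle\mathbf p,v\rangle\ge-1$: over $W$ by the choice of $W$, and elsewhere because $\mathbf p$ is a positive multiple of $v$. So $A\ge-c$ on $S_+$ by (3).

We have $\Delta\cap\Omega=\{\mathbf b\}$ and $T_{\mathbf b}\Delta\oplus T_{\mathbf b}\Omega=T_{\mathbf b}\Lambda$. Since $S_-$ is the whole bundle over $\Delta$ and $S_+$ is a section over $\Omega$, they have complementary dimensions and meet transversally in exactly one point.

Suppose now that $A|_S$ has no critical point with $|A|\le c$. Choose a Riemannian metric on $S$. Let $\nabla A$ be the gradient of $A|_S$, and $\nabla^{\mathrm{fib}}A$ its orthogonal projection to the tangent spaces of the fibres. By Lemma 3 there is a smooth, compactly supported $\beta:S\to[0,1]$ equal to $1$ on $Z$. Put
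$$V=-\nabla^{\mathrm{fib}}A-\beta\,\nabla A .$$
Then
$$dA(V)=-|\nabla^{\mathrm{fib}}A|^2-\beta|\nabla A|^2\le0 .$$
The inequality is strict on $\{|A|\le c\}$: there the first term is negative off $Z$, and the second is negative on $Z$.

Let $\Lambda_0\subset\Lambda$ be a compact set containing $\Delta$ and the projection of $\operatorname{supp}\beta$. Over $\Lambda\setminus\Lambda_0$, the field $V$ is tangent to the compact fibres, so each of these fibres is invariant. Hence the compact set $S|_{\Lambda_0}$ is invariant too, and the flow $f_s$ of $V$ exists for all time.

By compactness, $dA(V)\le-\delta$ on $S|_{\Lambda_0}\cap\{|A|\le c\}$ for some $\delta>0$. For $s>2c/\delta$ it follows that $A<-c$ on $f_s(S_-)$. Thus $f_s(S_-)$ is disjoint from $S_+$, contradicting (a). ∎

### 2.4. Proof of Proposition 2

For each large $N$, take a critical point $z$ given by Lemma 4. It lies in $Z$, so Lemma 3 applies to it. The equation $dA=\eta\,d\Phi$ reads
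$$\omega_0\big((q_{j+1}-q_j,\;p_j-p_{j-1}),\,\xi\big)=\frac1N\,dG_j(\xi)\qquad\text{for all $j$ and all }\xi\in T_{z_j}M. \tag{5}$$

*The momenta are bounded.* Take $\xi=(u,d\Pi_{q_j}(u)p_j)$ in (5), with $u\in T_{q_j}B$ a unit vector. By (2) and Lemma 3,
$$|\Pi_{q_j}(p_j-p_{j-1})|\le\frac CN(1+|p_j|).$$
The component of $p_j-p_{j-1}$ normal to $T_{q_j}B$ equals $(\Pi_{q_j}-\Pi_{q_{j-1}})p_{j-1}$, whose norm is at most $C|p_{j-1}|/N$. Therefore
$$|p_j-p_{j-1}|\le\frac CN\big(1+|p_j|+|p_{j-1}|\big). \tag{6}$$
For large $N$ this implies $1+|p_j|\le(1+C/N)(1+|p_{j-1}|)$, with a larger $C$.

Since $\Phi(z)=1$, some index with $N\le j<2N$ has $F(z_j)\le1$, and hence $|p_j|\le C$. Go once around the polygon from this index, using $(1+C/N)^{2N}\le e^{2C}$. This bounds all $|p_j|$ independently of $N$. Then (6) gives $|p_j-p_{j-1}|\le C/N$.

*Passing to the limit.* Let $\gamma_N:\mathbb R/2\mathbb Z\to\mathbb R^{2m}$ be the piecewise linear loop with $\gamma_N(j/N)=(q_j,p_{j-1})$. These loops are uniformly bounded and uniformly Lipschitz. For $j/N<t<(j+1)/N$ we have $|\gamma_N(t)-z_j|\le C/N$, and (5) says
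$$\omega_0(\dot\gamma_N(t),\xi)=dG_j(\xi)\qquad\text{for all }\xi\in T_{z_j}M. \tag{7}$$
Along a subsequence, the multipliers converge to a number $\eta_\infty$, and $\gamma_N$ converges uniformly to a Lipschitz loop $\gamma$ in $M$. The derivatives $\dot\gamma_N$ are uniformly bounded, so they converge weakly in $L^2$ to $\dot\gamma$.

Put $G^\infty_t=H_t$ for $0\le t<1$ and $G^\infty_t=\eta_\infty F$ for $1\le t<2$. Let $P_x:\mathbb R^{2m}\to T_xM$ be the orthogonal projection, and let $\zeta:[0,2]\to\mathbb R^{2m}$ be continuous. In (7) take $\xi=P_{z_j}\zeta(t)$, which converges uniformly in $t$ to $P_{\gamma(t)}\zeta(t)$. Integrating and passing to the limit gives
$$\int_0^2\omega\big(\dot\gamma-X_{G^\infty_t}(\gamma),\,P_\gamma\zeta\big)\,dt=0 .$$
Here $\dot\gamma$ is tangent to $M$ almost everywhere. Since $\zeta$ is arbitrary and $\omega$ is non-degenerate, $\dot\gamma=X_{G^\infty_t}(\gamma)$ almost everywhere.

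Consequently $\gamma(1)=\psi(\gamma(0))$, and $\gamma|_{[1,2]}$ is a trajectory of $\eta_\infty X_F$. In particular, $F\circ\gamma$ is constant on $[1,2]$. The constraint $\Phi=1$ becomes $\int_1^2F(\gamma)\,dt=1$ in the limit, so $\gamma([1,2])\subset\Sigma$. On $\Sigma$, the field $X_F$ is a multiple of $R$. Hence $\psi(\gamma(0))=\gamma(1)$ and $\gamma(0)=\gamma(2)$ lie on the same Reeb orbit. ∎

## 3. From one to infinitely many

We now prove Theorem 1. The idea is that, near a leaf-wise intersection, recurrence gives approximate solutions of $\psi(x)=\phi^t(x)$ with $t$ arbitrarily large. A small perturbation of $\psi$ makes such a solution exact and stable.

Consider the map
$$\iota:\Sigma\times\mathbb R\to M\times M,\qquad\iota(x,t)=(x,\phi^t(x)).$$
Its differential is $(\xi,s)\mapsto(\xi,d\phi^t\xi+sR)$. The flow preserves $\omega|_\Sigma$, whose kernel is spanned by $R$. So $\iota$ is a Lagrangian immersion for $(-\omega)\oplus\omega$.

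Call a solution $(x,t)$ of $\psi(x)=\phi^t(x)$ *transverse* if $\iota$ is transverse to the graph of $\psi$ at $(x,t)$. For $T\in\mathbb N$, let $U_T$ be the set of $\psi\in\mathrm{Ham}_c(M)$ that have a transverse solution $(x,t)$ with
$$\psi(x)\notin\{\phi^s(x):|s|\le T\}. \tag{8}$$
If $\psi$ has only finitely many leaf-wise intersections, then (8) fails for all of them once $T$ is large. So every $\psi\in\bigcap_TU_T$ has infinitely many.

### 3.1. $U_T$ is $C^1$-open

In a chart around $\psi(x)$, a transverse solution is a regular zero of the map $(x,t)\mapsto\psi(x)-\phi^t(x)$ between $2n$-dimensional manifolds. By the inverse function theorem, every map $C^1$-close to $\psi$ has a transverse solution nearby. Condition (8) persists because $[-T,T]$ is compact.

### 3.2. $U_T$ is $C^\infty$-dense

The sets of recurrent points and of non-periodic points are, respectively,
$$\bigcap_{k\ge1}\bigcup_{s>k}\{x:\operatorname{dist}(\phi^s(x),x)<1/k\}\qquad\text{and}\qquad\bigcap_{k\ge1}\{x:\phi^s(x)\ne x\text{ for all }s\in[1,k]\}.$$
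Both are $G_\delta$ sets. The first is dense by (b), since $\phi^t$ preserves $\lambda\wedge(d\lambda)^{n-1}$. The second is dense by hypothesis. By Baire's theorem, the points that are both recurrent and non-periodic are dense in $\Sigma$.

Let $\psi\in\mathrm{Ham}_c(M)$. Proposition 2 gives $x_0\in\Sigma$ and $t_0\in\mathbb R$ with $\psi(x_0)=\phi^{t_0}(x_0)=:y_0$. Choose recurrent non-periodic points $x_\nu\to x_0$, and times $s_\nu>T-t_0$ with $\operatorname{dist}(\phi^{s_\nu}(x_\nu),x_\nu)<1/\nu$. Put $t_\nu=t_0+s_\nu$ and $y_\nu=\phi^{t_\nu}(x_\nu)$. Then
$$t_\nu>T,\qquad y_\nu=\phi^{t_0}(\phi^{s_\nu}(x_\nu))\to y_0,\qquad\psi(x_\nu)\to y_0 .$$

Work in a Darboux chart centred at $y_0$, with $\nu$ large. A Lagrangian subspace close to the graph of a linear symplectic isomorphism is again such a graph. So by (c) there are $L_\nu\in\mathrm{Sp}(2n)$, with $L_\nu\to I$, such that the graph of $L_\nu\circ d\psi(x_\nu)$ is transverse to the image of $d\iota(x_\nu,t_\nu)$. The affine symplectic maps
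$$g_\nu(w)=y_\nu+L_\nu\big(w-\psi(x_\nu)\big)$$
converge to the identity. By the exponential map of the affine symplectic group, for large $\nu$ they are the time-one maps of polynomial Hamiltonians of degree at most two whose coefficients tend to zero.

Multiply these polynomials by a fixed cut-off function that is supported in the chart and equals $1$ near $y_0$. This gives Hamiltonians $Q_\nu$ on $M$, supported in a fixed compact set, with $Q_\nu\to0$ in $C^\infty$. Let $\theta_\nu^s$ be their flows. For large $\nu$, the map $\theta_\nu^1$ agrees with $g_\nu$ on a fixed neighbourhood of $y_0$.

Put $\psi_\nu=\theta^1_\nu\circ\psi$. For large $\nu$,
$$\psi_\nu(x_\nu)=\phi^{t_\nu}(x_\nu),\qquad d\psi_\nu(x_\nu)=L_\nu\circ d\psi(x_\nu).$$
Thus $(x_\nu,t_\nu)$ is a transverse solution for $\psi_\nu$. It satisfies (8), because $x_\nu$ is non-periodic and $t_\nu>T$. Hence $\psi_\nu\in U_T$, and $\psi_\nu\to\psi$ in $C^\infty$ with supports in a fixed compact set.

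### 3.3. Genericity in terms of Hamiltonians

In [AF12], genericity refers to the space $\mathcal H$ of compactly supported Hamiltonians on $S^1\times M$ that vanish for $t\in[0,\frac12]$. By reparametrizing time, every $\psi\in\mathrm{Ham}_c(M)$ is generated by some $H\in\mathcal H$.

Let $\mathcal H_T\subset\mathcal H$ consist of the Hamiltonians whose time-one map lies in $U_T$. It is $C^2$-open by §3.1. To see that it is dense, let $H\in\mathcal H$ generate $\psi$. Choose a smooth $a:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. The map $\psi_\nu$ of §3.2 is generated by
$$a'(t)\,Q_\nu+H_t\circ\theta_\nu^{-a(t)}.$$
These Hamiltonians lie in $\mathcal H$ and converge to $H$ in $C^\infty$, with supports in a fixed compact set. So $\bigcap_T\mathcal H_T$ is residual in $\mathcal H$.

The Darboux chart in §3.2 can be taken arbitrarily small. Hence the same argument works in the Fréchet space of those $H\in\mathcal H$ that are supported in a given compact neighbourhood of $\Sigma$. Baire's theorem applies in each of these spaces, and they exhaust $\mathcal H$. Therefore $\bigcap_T\mathcal H_T$ and $\bigcap_TU_T$ are $C^\infty$-dense. This completes the proof of Theorem 1. ∎
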